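\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\medskip\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\UP}{\mathcal U\Psi}
\newcommand{\UF}{\mathcal UF}
\newcommand{\US}{\mathcal US}
\newcommand{\UD}{\mathcal{UD}_\theta}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathbf E}
\newcommand{\K}{\mathsf K}
\newcommand{\z}{\mathbf z}

\begin{document}

\noindent
{\LARGE\bf The Full Group of Fourier Integral Operators as a Strong ILH Lie Group}

\bigskip\bigskip

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract:} On every manifold of bounded geometry, the group of all invertible uniform Fourier integral operators of order zero is a strong ILH Lie group. No spectral condition is imposed, and no operators of lower order are factored out. The proof uses a wave packet quantization of contact transformations, whose cocycle is shown to be smooth at a fixed Sobolev index.

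\bigskip\noindent{\bf Contents:}

1. Introduction

2. Bounded Geometry and Strong ILH Lie Groups

3. The Group of Contact Transformations

4. Wave Packets and Uniform Pseudodifferential Operators

5. Products of Packet Kernels and Fourier Integral Operators

6. $(\UP^0)_*$ as a Strong ILH Lie Group

7. A Strong ILH Lie Group Structure for Invertible Fourier Integral Operators

\section{Introduction}

Linear hyperbolic equations and the coadjoint orbit approach to the KdV equation both lead to the Lie algebra of first order pseudodifferential operators with imaginary principal symbol. Its group consists of the invertible Fourier integral operators (FIOs) of order zero. This group covers a group of contact transformations, so one cannot expect a Banach Lie group. The substitute introduced by Omori \cite{Om1} is a strong ILH Lie group: an inverse limit of topological groups which are smooth Hilbert manifolds, with one chart that serves for all Sobolev indices.

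On closed manifolds, Adams, Ratiu and Schmid \cite{ARS1}, \cite{ARS2} gave an ILH structure to the FIOs taken modulo operators of order $-k-1$. The full group on a closed manifold was treated by Omori, Maeda, Yoshioka and Kobayashi \cite{OMYK}, who proved the weaker property that it is a regular Fr\'echet Lie group. See also \cite{MM} for its topology and \cite{GN} for a recent account of the subject. Eichhorn and Schmid \cite{ES} extended the result modulo order $-k-1$ to open manifolds of bounded geometry. Their completions are manifolds of finite differentiability class, and they assume
\begin{equation}\label{gap}
\inf\sigma_e\big(\Delta_1|_{(\ker\Delta_1)^\perp}\big)>0
\end{equation}
for the Laplacian on 1--forms of the cosphere bundle. This condition excludes $\mathbb R^n$, for which $\Delta_1$ has spectrum $[0,\infty)$ and no kernel.

We remove both the condition (\ref{gap}) and the passage to a quotient. Consider the exact sequence
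\begin{equation}\label{seq}
I\longrightarrow(\UP^0)_*\longrightarrow(\UF^0)_*\stackrel{\pi}{\longrightarrow}\UD ,
\end{equation}
where $(\ )_*$ denotes invertible elements and $\UD$ is the group of all uniformly bounded contact transformations. We prove that, under bounded geometry alone, all three terms are strong ILH Lie groups. In particular the completions are $C^\infty$ manifolds and the groups are regular. To our knowledge the statement about $(\UF^0)_*$ is new even for closed manifolds. We also prove it for the truncated groups of \cite{ES}, with explicit Sobolev indices.

As in \cite{ARS2} and \cite{ES}, we join the outer terms by a local section. Ours is
\[ \sigma(\kappa)=1+T^*(\kappa_*-1)T , \]
where $T$ is a wave packet transform. Quantizations of this kind are well known \cite{CF}, \cite{Ze}, \cite{RS}. The difficulty is to prove that $\sigma(\kappa\lambda)^{-1}\sigma(\kappa)\sigma(\lambda)$, including its remainder, is infinitely differentiable in $\kappa$ when $\kappa$ has only finitely many derivatives. Each differentiation appears to raise the order by one. But $\kappa$ enters through a phase whose imaginary part is positive transversally to the diagonal, and the contact condition makes the variations of this phase vanish there to second order. We may therefore vary the phase in complex directions, and Cauchy's inequalities bound all derivatives at once.

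Section 2 fixes the terminology. Section 3 treats the contact group without (\ref{gap}). Section 4 introduces wave packets, and section 5 contains the main estimate. In section 6 we construct Hilbert algebras of pseudodifferential operators that retain the smoothing operators, and section 7 assembles the group. The main result is theorem 7.4. We finish by showing that it extends neither to operators of all orders nor to the quotient by all smoothing operators.

\section{Bounded Geometry and Strong ILH Lie Groups}

Let $M^n$ be a connected Riemannian manifold without boundary, closed or open. We assume throughout
\[ (I)\quad r_{inj}(M)>0,\qquad\qquad (B_\infty)\quad \sup|\nabla^iR|<\infty\ \text{ for all } i . \]
A bound in normal charts is called {\em uniform} if it is independent of the centre of the chart. All operators act on scalar functions. We write $H^\mu$, $\mu\in\mathbb Z$, for the $L^2$ Sobolev spaces. We use freely the embedding and multiplication theorems, uniform partitions of unity, and the isomorphisms $1+\Delta:H^{\mu+2}\to H^\mu$ on forms; see \cite{ES}, \cite{Sh}.

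The cosphere bundle $S$ with the Sasaki metric has bounded geometry \cite[Lemma 4.1]{ES}. For $z=(x,\xi)$ in $Y=T^*M\setminus0$ put $|z|=|\xi|$ and $\hat z=z/|z|$. We identify $Y$ with $S\times\mathbb R$ by $z\mapsto(\hat z,\log|z|)$. On $Y$, the symbols $d$ and $\nabla$ refer to the product metric. The Liouville measure is $dz=|z|^n\,dvol_Y$. The canonical 1--form is $\theta=|z|\vartheta$, where $\vartheta$ is the contact form of $S$.

Let $\E^1\supset\E^2\supset\cdots$ be Hilbert spaces with continuous inclusions, such that $\E=\bigcap\E^s$ is dense in each. A group $G$ is a {\em strong ILH Lie group} modeled on this chain if there are open neighborhoods $\OO_1\subset\OO$ of $0$ in $\E^1$ with the following properties. Here $\OO^s_1=\OO_1\cap\E^s$, $s\ge1$ and $l\ge0$.

\begin{itemize}
\item[N1)] There is an injection $\zeta:\OO\cap\E\to G$ with $\zeta(0)=e$.
\item[N2)] Products of two elements of $\zeta(\OO_1\cap\E)$, and inverses of its elements, lie in $\zeta(\OO\cap\E)$.
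\item[N3)] $\mathsf m(u,v)=\zeta^{-1}(\zeta(u)\zeta(v))$ extends to a continuous map $\OO_1^s\times\OO_1^s\to\OO\cap\E^s$.
\item[N4)] This extension is $C^\infty$ in $u$.
\item[N5)] $(\dot u,u,v)\mapsto\partial_u\mathsf m(u,v)\dot u$ is $C^l$ from $\E^{s+l}\times\OO_1^{s+l}\times\OO_1^s$ to $\E^s$.
\item[N6)] Inversion extends to a continuous map $\OO_1^s\to\OO\cap\E^s$.
\item[N7)] For each $g\in G$ there is an open neighborhood $\OO_g$ of $0$ in $\E^1$ such that $u\mapsto\zeta^{-1}(g^{-1}\zeta(u)g)$ is defined on $\OO_g\cap\E$ and extends to $C^\infty$ maps $\OO_g\cap\E^s\to\OO_1^s$.
\end{itemize}

\st{Theorem 2.1} (\cite{Om1}, \cite[Ch.~III]{Om2}, \cite[part IV]{OMYK}). {\it A strong ILH Lie group is the inverse limit of topological groups $G^s$ which are $C^\infty$ Hilbert manifolds modeled on $\E^s$. The inclusions and right translations are $C^\infty$. Multiplication $G^{s+l}\times G^s\to G^s$ and inversion $G^{s+l}\to G^s$ are $C^l$. Moreover, $G$ is a regular Fr\'echet Lie group.} \qed

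The next lemma turns uniform local statements into global ones. It follows from Taylor's formula and $\ell^2\subset\ell^\infty$.

\st{Lemma 2.2.} {\it Let $F_\alpha$ be smooth maps between Banach spaces, defined on convex open sets containing $0$. Assume that their derivatives of each order are bounded independently of $\alpha$. Then $(x_\alpha)\mapsto(F_\alpha(x_\alpha)-F_\alpha(0))$ is a smooth map from the interior of its domain in $\ell^2$ to $\ell^2$.} \qed

\section{The Group of Contact Transformations}

A map of $Y$ that commutes with dilations has the form $z\mapsto e^{\beta(\hat z)}|z|f(\hat z)$. It preserves $\theta$ if and only if $e^\beta f^*\vartheta=\vartheta$. Let $\UD$ be the group of such $\theta$--preserving diffeomorphisms for which $\beta$ and all derivatives of $\beta$, $f$, $f^{-1}$ are uniformly bounded. It contains the group $\mathcal D^\infty_{\theta,0}$ of \cite{ES}.

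Put $t_0=n+2$, so that $H^{t_0}(S)\subset C^2$. For $X=(X',\beta)\in H^t(TS\oplus\mathbb R)$, $t\ge t_0$, let $\kappa_X$ be the map above with $f=\exp X'$. We take $\|X\|_{t_0}$ so small that $\kappa_X$ is a $C^2$ diffeomorphism which changes $|z|$ and distances by at most a factor 2. We use $X$ as a coordinate for $\kappa_X$.

\st{Proposition 3.1.} {\it On a small ball in $H^{t_0}$ the following hold for all $t\ge t_0$ and $l\ge0$.

{\bf a.} For $n+1\le r\le t$, the map $(a,X)\mapsto a\circ\exp X'$ is $C^l$ from $H^{r+l}(S)\times H^t$ to $H^r(S)$.

{\bf b.} Inversion is continuous on $H^t$, and $\kappa\lambda$ is smooth in $\kappa\in H^t$ for fixed $\lambda\in H^t$. Both $\kappa\lambda$ and $\partial_\kappa(\kappa\lambda)\dot\kappa$ are $C^l$ with values in $H^t$, for $\kappa,\dot\kappa\in H^{t+l}$ and $\lambda\in H^t$.

{\bf c.} For $g\in\UD$, the map $\kappa\mapsto g^{-1}\kappa g$ is smooth on $H^t$, on an $H^{t_0}$--ball depending only on $g$.}

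\medskip
Part a and the continuity of inversion are the standard facts on Sobolev diffeomorphisms; see \cite[Theorem 1.1]{IKT}, and \cite{Ei}, \cite[section 2]{ES} for bounded geometry. The rest follows from part a. Indeed, the coordinate of $\kappa_{X_1}\kappa_{X_2}$ is a uniformly smooth pointwise function of $X_2$ and $X_1\circ\exp X_2'$, and the coordinate of $g^{-1}\kappa_Xg$ is such a function of $X\circ g$. \qed

The next proof adapts Omori's argument for compact contact manifolds \cite{Om1}. The only operator to be inverted is $1+\Delta$, so no spectral gap is needed.

\st{Proposition 3.2.} {\it There is a bijection $u\mapsto X(u)$ from a ball about $0$ in $H^{t_0+1}(S,\mathbb R)$ onto a neighborhood of $0$ in $\{X\in H^{t_0}\mid\kappa_X^*\theta=\theta\}$. For every $t\ge t_0$ it restricts to a smooth map $H^{t+1}\to H^t$. Its inverse is the restriction of a linear map that is bounded from $H^t$ to $H^{t+1}$.}

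\pf Put $h=\vartheta(X')$ and $\eta=\beta\vartheta+i_{X'}d\vartheta$. Since $\vartheta\wedge(d\vartheta)^{n-1}$ is a constant multiple of the volume form, $X\mapsto(h,\eta)$ is a uniform bundle isomorphism. Let $Z^t$ be the Hilbert space of 1--forms $\rho$ with $\rho,d\rho\in H^{t-1}$. Define
\[ \mathcal F(X)=(\rho(X),\,h-d^*\eta),\qquad\rho(X)=e^\beta f^*\vartheta-\vartheta . \]
Both $\rho(X)$ and $d\rho(X)=e^\beta(d\beta\wedge f^*\vartheta+f^*d\vartheta)-d\vartheta$ contain only first derivatives of $X$. Hence $\mathcal F:H^t\to Z^t\oplus H^{t-1}$ is smooth.

Its derivative at $0$ is $(h,\eta)\mapsto(dh+\eta,\,h-d^*\eta)$. The unique preimage of $(\rho,v)$ is
\[ h=(1+\Delta)^{-1}(v+d^*\rho)\in H^t,\qquad\eta=\rho-dh . \]
Here $\eta$, $d\eta=d\rho$ and $d^*\eta=h-v$ lie in $H^{t-1}$, so $\eta\in H^t$. Thus $\mathcal F$ is a diffeomorphism near $0$ for $t=t_0$.

We show that one neighborhood works for all $t$. The first order system $X\mapsto(\rho,d\rho,h-d^*\eta)$ has at $X=0$ the injective principal symbol $(h,\eta)\mapsto i(h\xi,\xi\wedge\eta,i_\xi\eta)$. So its linearization has a uniformly injective symbol and $C^1$ coefficients on a small ball in $H^{t_0}$. Let $X$ lie in this ball and in $H^t$, and suppose $\mathcal F(X)\in Z^{t+1}\oplus H^t$. Differentiate the system $t$ times in uniform charts. The result is this linear system for the $t$-th derivatives of $X$. Its right hand side is in $L^2$ by the Moser product estimates, since $X\in H^t\cap C^2$. Interior elliptic regularity, summed over the charts, gives $X\in H^{t+1}$.

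The same induction for the linearized system shows that $D\mathcal F(X)$ is an isomorphism at level $t$ whenever $X\in H^t$ lies in the ball. By the inverse function theorem, $\mathcal F^{-1}$ is smooth at every level. Put $X(u)=\mathcal F^{-1}(0,(1+\Delta)u)$. The inverse map is $X\mapsto(1+\Delta)^{-1}(h-d^*\eta)$. \qed

Let $\N^t$ be the set of $\kappa_{X(u)}$ with $u\in H^{t+1}$ in this ball, with the chart $u$. By 3.2, all statements of 3.1 hold in this chart. Hence we have

\st{Theorem 3.3.} {\it $\UD$ is a strong ILH Lie group modeled on $H^{t+1}(S,\mathbb R)$, $t\ge n+2$. The subgroup $\mathcal D^\infty_{\theta,0}$ contains a neighborhood of the identity, so it is open.} \qed

\section{Wave Packets and Uniform Pseudodifferential Operators}

Let $\US^q$, $q\in\mathbb Z$, be the space of uniform classical symbols. These are the functions $|z|^qa(\hat z,1/|z|)$ that vanish for small $|z|$, where $a$ is smooth on $S\times[0,\infty)$ with bounded derivatives. Let $\UP^{-\infty}$ consist of the operators that are bounded $H^{-\mu}\to H^\mu$ for all $\mu$. Let $\UP^q$ be the sum of $\UP^{-\infty}$ and the uniform classical operators of order $q$ of \cite{Ko}, \cite{Sh}, \cite{ES}.

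Thus we drop the support condition of \cite{ES} on smoothing kernels, because it is not preserved by inversion. This does not change the quotients $\UP^0/\UP^{-k-1}$. We use the standard calculus: composition, adjoints, Sobolev continuity, asymptotic summation and parametrices.

Fix $\varepsilon_0<r_{inj}(M)/10$ and a uniform cutoff $\chi(x,y)$ which equals 1 near the diagonal and is supported in $d(x,y)<\varepsilon_0$. For $z=(x,\xi)$ put
\begin{gather*}
\varphi(y,z)=\langle\xi,\exp_x^{-1}y\rangle+\tfrac i2|\xi|\,d(x,y)^2,\\
\phi_z(y)=\tau(z)|z|^{n/4}\chi(x,y)e^{i\varphi(y,z)},\qquad Tu(z)=\langle u,\phi_z\rangle .
\end{gather*}
The real symbol $\tau\in\US^0$ vanishes for $|z|\le1$ and has leading term $(2\pi)^{-n/2}\pi^{-n/4}$. It will be fixed in 4.1. At $y=x$ we have $\varphi=0$, $d_y\varphi=\xi$ and $d_z\varphi=-\theta$. We write $\Op(a)=T^*aT$.

In a normal chart let $e_\xi(y)=\psi(y)e^{iy\cdot\xi}$, where $\psi$ is a cutoff. For $z=(x',\xi')$ and all $\varepsilon>0$, $j$, $L$,
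\begin{equation}\label{ns}
|\langle e_\xi,\nabla^j\phi_z\rangle|\le C(|\xi|+|\xi'|)^{-L}\qquad\text{if }|\xi'-\xi|\ge\varepsilon|\xi| .
\end{equation}
If $|\xi'|\ll|\xi|$, or if $y$ is close to $x'$, this follows by integration by parts in $y$. In the remaining region the Gaussian factor is exponentially small. By Plancherel's theorem we also obtain
\begin{equation}\label{pk}
\|\nabla^j\phi_z\|_{H^\mu}\le C|z|^{\mu+j}\qquad(\mu\in\mathbb Z).
\end{equation}

Put $\langle z\rangle=|z|+|z|^{-1}$. For $j\ge0$ let $\HH^j_\mu$ be the Hilbert space of functions $F$ on $Y$ with $\langle z\rangle^\mu\nabla^iF\in L^2(dz)$ for $i\le j$. Let $\HH^{-j}_{-\mu}$ be its dual, and $L_\mu=\HH^0_\mu$.

The lemmas 4.1 and 4.2 are uniform versions of known facts; compare \cite{CF}, \cite{WZ}, \cite{BJ}.

\st{Lemma 4.1.} {\it For $a\in\US^q$, the operator $\Op(a)$ lies in $\UP^q$ and has the same principal symbol as $a$. Consequently $\UP^q=\Op(\US^q)+\UP^{-\infty}$, and $T:H^\mu\to L_\mu$ is bounded. One can choose $\tau$ so that $Q:=1-T^*T$ lies in $\UP^{-\infty}$.}

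\pf Localize $a$ in a chart and consider $e^{-ix\cdot\xi}\Op(a)e_\xi(x)$. By (\ref{ns}) we may restrict the integration to $|\xi'-\xi|\le\varepsilon|\xi|$. After rescaling $\xi'$ by $|\xi|$, this is a stationary phase integral in $(z,y)$ with one real nondegenerate critical point. (Its Hessian is the case $p=0$ of the computation in 5.1.) We obtain a uniform classical expansion. In normal coordinates at $x$ the leading coefficient is that of the flat Gaussian integral, which is 1. The expansion may be differentiated, since all derivatives have polynomial bounds.

Iteration and asymptotic summation give the description of $\UP^q$. The bound for $T$ follows by taking $a=\langle z\rangle^{2\mu}$. Finally, choose $b\in\US^0$ with $\Op(b)-1\in\UP^{-\infty}$. Since $\Op(\bar b)=\Op(b)^*$, we may take $b$ real. Multiply $\tau$ by a symbol that equals $\sqrt b$ for large $|z|$. \qed

We fix this $\tau$. For $\z=(z_0,\dots,z_p)$ near the diagonal of $Y^{p+1}$, put $D(\z)=\sum_id(z_0,z_i)^2$. A complex function $\Psi(\z)$, homogeneous of degree one, is {\em admissible} if
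\begin{itemize}
\item[P1)] $\Psi=0$ and $d\Psi=\theta(z_0)-\theta(z_p)$ on the diagonal;
\item[P2)] $\operatorname{Im}\Psi\ge\gamma|z_0|D(\z)$ for some $\gamma>0$.
\end{itemize}

An operator $E$ on $Y$ is {\em negligible} if it is bounded $\HH^{-j}_{-j}\to\HH^j_j$ for all $j$. A {\em packet kernel} is an operator $\K=\K^0+E$, where $E$ is negligible and $\K^0$ has the kernel $e^{i\Phi(z,z')}k(z,z')$. Here $\Phi$ is admissible and uniformly smooth on a set $d(z,z')<\delta$. The amplitude $k$ is a uniform classical symbol of order $0$, supported in $d(z,z')\le\delta/2$. By P2), cutting $k$ off closer to the diagonal changes $\K^0$ by a negligible operator.

For a contact transformation $\kappa$ put $\kappa^*F=F\circ\kappa$. Its inverse $\kappa_*$ is also its adjoint. We write $\K_\kappa=\kappa^*\K\kappa_*$, which has the kernel $\K(\kappa z,\kappa z')$.

\st{Lemma 4.2.} {\it $K:=TT^*$ is a packet kernel, whose amplitude has leading term $(2\pi)^{-n}$ on the diagonal. If $\K$ is a packet kernel, so are $a\K$, $\K a$ and $\K_g$, for $a\in\US^0$ and $g\in\UD$.}

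\pf The last assertion follows from the definitions and $g^*\theta=\theta$.

We have $K(z,z')=\int\overline{\phi_z}\phi_{z'}\,dy$. Where $d(z,z')\ge\delta$, the argument for (\ref{ns}) shows that this kernel is negligible. Near the diagonal we use the complex stationary phase theorem \cite[Theorem 2.3]{MS}, \cite[Theorem 7.7.12]{Ho}, with large parameter $|z|$. It applies because, for $z=z'$, the phase $\varphi(y,z')-\overline{\varphi(y,z)}$ equals $i|z|d(x,y)^2$. It gives $K=e^{i\Phi}k$ up to a rapidly decreasing error. Here $k$ is classical, and the Taylor series of $\Phi$ on the diagonal is the formal critical value of the phase. The constants are uniform, since a bounded family of smooth functions has a bounded family of almost analytic extensions. Derivatives of the error are estimated by interpolation.

In normal coordinates with $z=(0,\xi)$, $|\xi|=1$ and $z'=(v,\xi+w)$, the phase is
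\[ -\xi\cdot v+w\cdot(y-v)+\tfrac i2(|y|^2+|y-v|^2) \]
up to terms of third order. Hence
\[ \Phi=-\xi\cdot v-\tfrac12w\cdot v+\tfrac i4(|v|^2+|w|^2)+O(|(v,w)|^3), \]
which gives P1) and P2). The phases obtained in two charts agree to infinite order on the diagonal. By P2) their exponentials differ by a negligible kernel, so the local phases and amplitudes can be patched by a partition of unity. Finally $K(z,z)=\|\phi_z\|^2\to(2\pi)^{-n}$. \qed

To each integer $m\ge1$ we attach the indices
\begin{equation}\label{ind}
N=4m+n+1,\qquad r=4N+21n,\qquad t=t(m)=r+n+2 .
\end{equation}
Let $\Sigma^m$ be the Hilbert space of sums
\[ a=\sum_{j<N}a_j(\hat z)|z|^{-j},\qquad a_j\in H^{r-2j}(S). \]
The weights fall by two per order, as the stationary phase formula requires.

Terms with a smoothing factor will be handled by the following notions. Let $F(x)$ be a family of operators between the scales $(H^\mu)$ and $(L_\mu)$, where $x$ ranges over a Hilbert manifold with base point $x_0$. Call $F$ {\em moderate} if for each $l$ there is a $c$ such that, for all $\mu$,
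\begin{itemize}
\item $F(x_0)$ is bounded from level $\mu+c$ to level $\mu$, and
\item $F(x)-F(x_0)$ is a $C^l$ function of $x$ with values in the Hilbert--Schmidt operators between these levels.
\end{itemize}
Call $F$ {\em residual} if this holds for all $l$ and all $c\in\mathbb Z$. Sums, products and adjoints of moderate families are moderate. Such a product is residual if one factor is residual.

\st{Lemma 4.3.} {\it Let $(\kappa,a)$ range over $\N^{t_0}\times(1+\Sigma^m)$, with base point $(\id,1)$. Then $a\kappa^*T$ and $a\K_\kappa$ are moderate for every packet kernel $\K$, and $aE_\kappa$ is residual for every negligible $E$.}

\pf The operator $a\kappa^*-1$ evaluates at $z$ the functional $v_z=a(z)\delta_{\kappa z}-\delta_z$. Its Hilbert--Schmidt norm from $\HH^j_{\mu+c}$ to $L_\mu$ is therefore $(\int\|v_z\|^2\langle z\rangle^{2\mu}dz)^{1/2}$. For $j$ large in terms of $l$, Sobolev embedding bounds the derivatives of $z\mapsto\delta_z$ of order at most $l+2$ by $C\langle z\rangle^{n-\mu-c}$ in the dual norm. The point $\kappa_Xz$ is a smooth function of $z$ and $X(\hat z)$, and $X$ and the terms of $a-1$ lie in $L^2(S)\cap L^\infty(S)$. Taylor's formula now shows, for $c$ large, that $a\kappa^*-1$ is $C^l$ with values in these Hilbert--Schmidt operators.

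For some $c'=c'(j)$, the operators $T:H^{\mu+c'}\to\HH^j_\mu$ and $\K:\HH^{-j}_{\mu+c'}\to\HH^j_\mu$ are bounded. This follows from (\ref{pk}) and from Schur's test, respectively. For $E$ every $c'$ will do. Write $a\K_\kappa=(a\kappa^*)\K(\kappa^*)^*$, and the assertions follow. \qed

\section{Products of Packet Kernels and Fourier Integral Operators}

Let $\R^m$ be the space of Hilbert--Schmidt operators $H^{-m}\to H^m$, and put
\[ \A^m=\Op(\Sigma^m)+\R^m . \]
We give $\A^m$ the Hilbert norm of a quotient of $\Sigma^m\oplus\R^m$.

Choose a uniform partition of unity $\psi_\alpha$ subordinate to a uniformly locally finite cover by balls $B(x_\alpha,\varepsilon_0)$. We work in the normal charts $B_\alpha=B(x_\alpha,5\varepsilon_0)$. Let $\A_\alpha$ be defined like $\A^m$, with symbols supported over $\operatorname{supp}\psi_\alpha$ and remainders with kernels supported in $\bar B(x_\alpha,3\varepsilon_0)^2$. Summation is a bounded map from the $\ell^2$ sum of the $\A_\alpha$ to $\A^m$.

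Fix $0\le p\le5$ and a small $\delta\le\varepsilon_0$. Let $\Omega_\alpha$ be the set of $\z$ such that $|z_0|=1$, $z_0$ lies over $B(x_\alpha,4\varepsilon_0)$, and all $d(z_0,z_i)<\delta$. {\em Local data} consist of
\begin{itemize}
\item an admissible phase $\Psi$ whose restriction lies in $C^{r+2}(\Omega_\alpha)$;
\item an amplitude $c(\z)$, defined for $|z_0|\ge1$, of class $C^{r+2}$ in $(\z/|z_0|,1/|z_0|)\in\Omega_\alpha\times[0,1]$, which vanishes unless $z_0$ lies over $\operatorname{supp}\psi_\alpha$ and all $d(z_0,z_i)\le\delta/2$;
\item symbols $a^0,\dots,a^p$ of class $\Sigma^m$ over $B_\alpha$.
\end{itemize}
Let $c_j$ be the Taylor coefficients of $c$ in $1/|z_0|$.

The difference of two phases satisfying P1) vanishes to second order on the diagonal. On $\Omega_\alpha$ it is therefore bounded by a constant times its $C^2$ norm times $D(\z)$. So {\em the local data form an open convex subset of a complex affine Banach space.} They define the operator
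\begin{equation}\label{Wa}
W_\alpha u=\int\phi_{z_0}\,e^{i\Psi(\z)}c(\z)\prod_{i=0}^pa^i(z_i)\;Tu(z_p)\,d\z .
\end{equation}

\st{Lemma 5.1.} {\it $W_\alpha$ lies in $\A_\alpha$ and depends holomorphically on the local data. Its norm is bounded, independently of $\alpha$, in terms of $\gamma^{-1}$ and the norms of the data.

More precisely, $W_\alpha=\Op(b)+R$, where $b_j$ is a finite sum of terms
\begin{equation}\label{sym}
e\cdot\partial^{\nu}c_{j'}\prod_i\partial^{\nu_i}a^i_{j_i},\qquad 2\Big(j'+\sum j_i\Big)+|\nu|+\sum|\nu_i|\le2j ,
\end{equation}
evaluated on the diagonal. Each $e$ is a smooth function of the point and of the derivatives of $\Psi$ of order at most $2j+2$. In particular $b_0=e\,c_0\prod a^i_0$, and this $e$ is bounded away from zero.}

\pf {\it Step 1: a rough bound.} Write $W_\alpha=T^*\mathcal KT$. The integral of $e^{-\gamma|z|d(z,z')^2}dz'$ over $d(z,z')<\delta$ is bounded for $|z|\ge1$. By P2) and Schur's test, $\mathcal K$ is bounded on each $L_\mu$. Hence $W_\alpha$ is bounded on each $H^\mu$.

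{\it Step 2: the symbol.} Take $\psi=1$ on $B(x_\alpha,3\varepsilon_0)$, and write $\xi=\omega\hat\xi$ with $|\hat\xi|=1$ and $\omega\ge1$. We expand $e^{-ix\cdot\xi}W_\alpha e_\xi(x)$. By (\ref{ns}) and step 1, we may cut off to $|\xi_p-\xi|\le\varepsilon\omega$, where $z_i=(x_i,\xi_i)$, with an error $O(\omega^{-\infty})$.

Rescale all $\xi_i$ by $\omega$. We obtain $\omega^{d/2}$ times an integral over a compact set in the $d=n+2n(p+1)\le13n$ variables $(\z,y)$. Its phase is $\omega\Theta$, where
\[ \Theta=\varphi(x,z_0)+\Psi(\z)-\overline{\varphi(y,z_p)}+(y-x)\cdot\hat\xi . \]
By P1), the point $z_0=\dots=z_p=(x,\hat\xi)$, $y=x$ is critical, with critical value $0$. By P2),
\[ \operatorname{Im}\Theta\ge C^{-1}\big(|x-x_0|^2+D(\z)+|y-x_p|^2\big). \]
So for small $\varepsilon$ the integrand is exponentially small outside a small neighborhood of this point.

The Hessian $\Theta''$ is nondegenerate. Indeed, if $\Theta''v=0$, then $\bar v\cdot(\operatorname{Im}\Theta'')v=0$. The last inequality forces the $y$--component of $v$ to vanish and all its $z_i$--components to equal one vertical vector $(0,w)$. The $y$--component of $\Theta''v$ is then $-w$, so $v=0$. By compactness of the set of possible Hessians, the inverse is uniformly bounded.

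We use \cite[Theorem 7.7.5]{Ho}. For a phase with nonnegative imaginary part and such a critical point, it gives the stationary phase expansion up to $O(\omega^{-k})$. The constant is uniform for phases bounded in $C^{3k+1}$ and amplitudes bounded in $C^{2k}$. The $j$-th coefficient is $\det(\Theta''/2\pi i)^{-1/2}$ times a differential operator of order $2j$ applied to the amplitude. This operator is rational in the derivatives of the phase of order at most $2j+2$, with a power of $\det\Theta''$ as denominator.

Take $k=N+7n$. By (\ref{ind}) we have $3k+1\le r+2$, $N+2k\le r+2$ and $H^{r-2N}(S)\subset C^{2k}$. Expanding the amplitude to order $N$ in $1/\omega$, we get
\begin{equation}\label{exp}
e^{-ix\cdot\xi}W_\alpha e_\xi(x)=\sum_{j<N}\omega^{-j}s_j(x,\hat\xi)+O(\omega^{-N}),
\end{equation}
where $s_j$ has the form (\ref{sym}). Every factor in (\ref{sym}) lies in the algebra $H^{r-2j}$, so $s_j$ is bounded there.

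{\it Step 3: the remainder.} Apply step 2 with $p=0$ to $\Op(b)$. It gives the coefficients $b_j+\sum_{i<j}P_{j-i}b_i$, where $P_l$ is a uniform differential operator of order at most $2l$. Solve the triangular system that makes these equal to the $s_j$. The solution $b$ is bounded in $\Sigma^m$, has the form (\ref{sym}), and is supported over $\operatorname{supp}\psi_\alpha$.

For $R=W_\alpha-\Op(b)$, (\ref{exp}) and step 1 give
\[ \|Re_\xi\|_{L^2}\le C(1+|\xi|)^{-N},\qquad\|Re_\xi\|_{H^{2m}}\le C(1+|\xi|)^{2m}. \]
By Plancherel's theorem and interpolation,
\[ \|R\|^2_{\R^m}\le C\int(1+|\xi|)^{2m}\|Re_\xi\|^2_{H^m}\,d\xi\le C\int(1+|\xi|)^{4m-N}d\xi<\infty . \]

{\it Step 4: holomorphy.} For test functions $u,v$, the number $\langle W_\alpha u,v\rangle$ is an absolutely convergent integral, holomorphic in the data. These functionals separate the points of the Hilbert space $\A_\alpha$, so they span a dense subspace of its dual. A locally bounded map with these properties is holomorphic. \qed

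Now fix packet kernels $\K_1,\dots,\K_p$, $1\le p\le5$. For $\kappa_i\in\N^t$ and $a^i\in1+\Sigma^m$ put
\begin{equation}\label{W}
W=T^*a^0(\K_1)_{\kappa_1}a^1\cdots(\K_p)_{\kappa_p}a^p\,T .
\end{equation}
Let $W_0$ be its value at $\kappa_i=\id$, $a^i=1$.

\st{Proposition 5.2.} {\it {\bf a.} $W_0\in\UP^0$. It is uniformly elliptic if the leading amplitudes of the $\K_i$ are bounded away from zero on the diagonal.

{\bf b.} $W-W_0$ is a $C^\infty$ map $(\N^t)^p\times(1+\Sigma^m)^{p+1}\to\A^m$.

In both cases the symbol is obtained by summing the expressions (\ref{sym}) over $\alpha$.}

\pf Choose $\delta$ so that the phases $\Phi_i$ are defined for $d<4\delta$, and cut the amplitudes $k_i$ off to $d\le\delta/4p$. By 4.3, the terms of $W$ that contain a negligible factor form a residual family. They contribute an element of $\UP^{-\infty}$ to $W_0$ and a smooth $\R^m$--valued map to $W-W_0$.

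The remaining term is $\sum_\alpha W_\alpha$, with the local data
\[ \Psi=\sum_i\Phi_i(\kappa_iz_{i-1},\kappa_iz_i),\qquad c=\psi_\alpha(x_0)\prod_ik_i(\kappa_iz_{i-1},\kappa_iz_i). \]
Condition P1) holds because $\kappa_i^*\theta=\theta$, so that the differentials telescope. Condition P2) holds with a fixed $\gamma$, because each $\kappa_i$ changes distances and $|z|$ by at most a factor 2.

For a, apply 5.1 for every $m$. The $b_j$ do not depend on $m$ and are uniformly smooth. If $b\in\US^0$ is their asymptotic sum, then $W_0-\Op(b)$ is bounded $H^{-m}\to H^m$ for every $m$. Ellipticity follows from the formula for $b_0$.

For b, let $X_i$ be the coordinate of $\kappa_i$. By (\ref{ind}) and Sobolev embedding, restriction maps $H^t(S)$ boundedly into the $\ell^2$ sum of the spaces $C^{r+2}$ over the $B_\alpha$. Now $\Psi$ and $c$ are uniformly smooth pointwise functions of the values of the $X_i$. By 2.2, the local data minus their values at the base point depend smoothly on $(\kappa_i,a^i)$, with values in $\ell^2$.

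By 5.1 and Cauchy's inequalities, all derivatives of $W_\alpha$ with respect to the data are bounded independently of $\alpha$, on convex sets where $\gamma^{-1}$ and the norms are bounded. A second application of 2.2, followed by summation over $\alpha$, proves b. \qed

Since $W$ is affine in each $a^i$, we may also let some $a^i$ range over $\Sigma^m$. Then $W$ itself is a smooth map into $\A^m$.

For a contact transformation $g$ put $V(g)=T^*g_*T$. It is bounded on every $H^\mu$, and $V(g)^*=V(g^{-1})$. For $g\in\UD$ and $q\le0$ define
\[ \UF^q(g)=V(g)\,\UP^q+\UP^{-\infty}. \]

\st{Proposition 5.3.} {\it We have $\UF^q(g)\,\UF^{q'}(g')\subset\UF^{q+q'}(gg')$. If $U\in\UF^0(g)$ has an inverse in $\UF^0(g^{-1})$, then $U^{-1}\Op(a)U\in\UP^0$ has principal symbol $a_0\circ g$ for all $a\in\US^0$.}

\pf By 4.2 and 5.2, $V(g)^*V(g)=T^*K_gT$ and $V(g)V(g)^*=T^*K_{g^{-1}}T$ are uniformly elliptic. So $V(g)^*$ has a two--sided parametrix in $\UF^0(g)$. Hence an operator $U$ of finite order lies in $\UF^q(g)$ if and only if $V(g)^*U\in\UP^q$.

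Moving the transformations to the right gives
\[ V(gg')^*V(g)\Op(b)V(g')\Op(b')=T^*K_{gg'}(Kb)_{g'}K_{g'}(Kb')T . \]
By 5.2 and (\ref{sym}) this lies in $\UP^{q+q'}$ if $b\in\US^q$ and $b'\in\US^{q'}$. Next, write $U\equiv V(g)\Op(b)$ and $U^{-1}\equiv V(g)^*\Op(b')$ modulo $\UP^{-\infty}$. Then
\begin{equation}\label{eg}
U^{-1}\Op(a)U\equiv T^*(Kb')_gK_g\,(a\circ g)\,K_g(Kb)T .
\end{equation}
Its principal symbol is $e\cdot a_0\circ g$ with $e$ independent of $a$. Taking $a=1$ gives $e=1$. \qed

\st{Remark.} These are the usual uniform FIOs. The kernel $\int\phi_{gz}(x)\overline{\phi_z(y)}\,dz$ of $V(g)$ has a nondegenerate phase of positive type which parametrizes the graph of $g$. So $V(g)$ is a classical FIO with uniform bounds in normal charts; see \cite{MS}, \cite{LSV}. By the usual composition theorem, every uniform classical FIO $U$ of order $q$ with this graph satisfies $V(g)^*U\in\UP^q$. Thus $\UF^q(g)$ is the class of \cite{ES}, up to smoothing operators. \qed

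Let $(\UF^0)_*$ be the group of all $U\in\UF^0(g)$, $g\in\UD$, that have an inverse in $\UF^0(g^{-1})$. By 5.3, $\pi(U)=g$ is well defined and (\ref{seq}) is exact. In the same way, $(\UF^{0,k})_*$ denotes the group of invertible classes in $\bigcup_g\UF^0(g)/\UF^{-k-1}(g)$.

\section{$(\UP^0)_*$ as a Strong ILH Lie Group}

Let $\A^m_{(j)}$ be the space of operators $\Op(a)+R\in\A^m$ with $a_0=\dots=a_{j-1}=0$. Thus $\A^m_{(j)}=\R^m$ for $j\ge N$.

\st{Lemma 6.1.} {\it {\bf a.} The terms $a_j$ with $j<2m$ are determined by the operator $\Op(a)+R\in\A^m$.

{\bf b.} $\A^m$ is an algebra with continuous product, and $\A^m_{(i)}\A^m_{(j)}\subset\A^m_{(i+j)}$. The principal symbol $a_0$ is multiplicative. Left and right multiplication by an element of $\UP^0$ are bounded on $\A^m$.

{\bf c.} The inclusions $\A^{m+1}\subset\A^m$ are continuous. The intersection $\A^\infty$ is dense in each $\A^m$ and is contained in $\UP^0$. If $M$ is closed, then $\A^\infty=\UP^0$.}

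\pf a. Suppose $\Op(a)\in\R^m$, and let $a_j$ be the first nonzero term. Step 2 of 5.1, with an arbitrary cutoff $\psi$, gives
\[ \langle\Op(a)e_\xi,e_\xi\rangle=\omega^{-j}\int|\psi|^2a_j(x,\hat\xi)\,dvol+O(\omega^{-j-1}). \]
The left hand side is $O(\omega^{-2m})$, so $j\ge2m$.

b. We have $\Op(a)\Op(b)=T^*aKbT$, so 5.2 and (\ref{sym}) give continuity and the filtration property. They also give the principal symbol $e\,a_0b_0$, and $e=1$ by the smooth case. Products with a factor in $\R^m$ stay in $\R^m$, because all our operators are bounded on $H^{\pm m}$. For $b\in\US^0$ and $R\in\UP^{-\infty}$ we have $\Op(b)\Op(a)=T^*(bK)aT$, while $R\Op(a)$ is residual and vanishes at $a=0$. Right multiplication is treated in the same way.

c. For $j\ge N$, (\ref{pk}) bounds the squared Hilbert--Schmidt norm of $a_j|z|^{-j}T:H^{-m}\to L_m$ by
\[ C\|a_j\|^2_{L^2}\int_1^\infty\omega^{4m-2j+n-1}d\omega<\infty . \]
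So these terms belong to $\R^m$, which gives the inclusions. For closed $M$, the same estimate applies to the remainder of any classical symbol and gives $\UP^0\subset\A^\infty$. Compactly supported smooth symbols and kernels are dense. If $A\in\A^\infty$, then by a it has well defined terms $a_j\in H^\infty(S)$. For an asymptotic sum $a\in\US^0$, the operator $A-\Op(a)$ is bounded $H^{-m}\to H^m$ for every $m$. \qed

\st{Lemma 6.2.} {\it There is a ball about $0$ in $\A^1$ such that $(1+A)^{-1}\in1+\A^m$ for every $m$ and every $A\in\A^m$ in this ball. The inverse depends analytically on $A\in\A^m$.}

\pf Choose the ball so that $\|A\|_{L^2\to L^2}<1$ and $\sup|a_0|<1/2$. Then $b_0=(1+a_0)^{-1}-1$ lies in $H^r(S)$, and $1+\Op(b_0)$ inverts $1+A$ modulo $\A^m_{(1)}$. Since $(\A^m_{(1)})^N\subset\R^m$, finite geometric series give $B_1,B_2\in1+\A^m$ with
\[ B_1(1+A)=1-R_1,\qquad(1+A)B_2=1-R_2,\qquad R_1,R_2\in\R^m . \]
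The inverse on $L^2$ therefore equals $B_1+R_1B_2+R_1(1+A)^{-1}R_2$, and the last term lies in $\R^m$. Inversion is analytic in any Banach algebra. \qed

With the chart $A\mapsto1+A$, the two lemmas give

\st{Theorem 6.3.} {\it $(\UP^0)_*$ is a strong ILH Lie group modeled on the chain $\A^m$. Multiplication and inversion are analytic at each level.} \qed

\section{A Strong ILH Lie Group Structure for Invertible Fourier Integral Operators}

For $\kappa\in\N^t$ define
\[ \sigma(\kappa)=V(\kappa)+Q=1+T^*(\kappa_*-1)T,\qquad P(\kappa)=\sigma(\kappa)^*\sigma(\kappa). \]
Then $\sigma(\id)=1$ and $\sigma(\kappa)^*=\sigma(\kappa^{-1})$. By 4.3 the family $V(\kappa)$ is moderate. So in any product of such operators, the terms that contain $Q$ are residual.

In the next proposition $t=t(m)$. All variable contact transformations are taken in a small neighborhood of $\id$ in $\N^{t(1)}$, which does not depend on $m$.

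\st{Proposition 7.1.} {\it {\bf a.} $\sigma(\kappa)$ is invertible, and $\sigma(\kappa)^{-1}=P(\kappa)^{-1}\sigma(\kappa)^*$. The map $\kappa\mapsto P(\kappa)^{-1}$ is smooth from $\N^t$ to $1+\A^m$.

{\bf b.} There is a smooth map $C:(\N^t)^3\to1+\A^m$ with
\[ \sigma(\kappa\lambda)^{-1}\sigma(\kappa)\sigma(\lambda)=C(\kappa\lambda,\kappa,\lambda). \]

{\bf c.} The map $(\lambda,A)\mapsto\lambda^\#A:=\sigma(\lambda)^{-1}A\sigma(\lambda)$ is continuous from $\N^t\times\A^m$ to $\A^m$. For each $l$ it is $C^l$ from $\N^t\times\A^{m'}$ to $\A^m$, if $m'$ is large enough in terms of $m$ and $l$.

{\bf d.} Let $U\in(\UF^0)_*$, $g=\pi(U)$ and $\kappa'=g^{-1}\kappa g$. Then $A\mapsto U^{-1}AU$ is bounded on $\A^m$. The map $\kappa\mapsto\sigma(\kappa')^{-1}U^{-1}\sigma(\kappa)U$ is smooth from $\N^t$ to $1+\A^m$, on a neighborhood of $\id$ in $\N^{t(1)}$ that depends only on $g$.}

\pf a. Up to residual terms $P(\kappa)=T^*K_\kappa T$, and $P(\id)=1$. By 5.2, $P-1$ is smooth with values in $\A^m$. Choose the neighborhood so that $P(\kappa)-1$ and $P(\kappa^{-1})-1$ lie in the ball of 6.2. Then $\sigma(\kappa)^*\sigma(\kappa)$ and $\sigma(\kappa)\sigma(\kappa)^*$ are invertible, and a follows.

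b. For $\nu=\kappa\lambda$ we have $\nu^*\kappa_*=\lambda^*$, hence $V(\nu)^*V(\kappa)V(\lambda)=T^*K_\nu K_\lambda T$. For independent $\nu,\kappa,\lambda$ put
\[ C(\nu,\kappa,\lambda)=P(\nu)^{-1}\Big(T^*K_\nu K_\lambda T+\big[\sigma(\nu)^*\sigma(\kappa)\sigma(\lambda)-V(\nu)^*V(\kappa)V(\lambda)\big]\Big). \]
The square bracket is residual, and $C(\id,\id,\id)=1$. Apply 5.2.

c. By a it suffices to treat $\sigma(\lambda)^*A\sigma(\lambda)$. Write $A=\Op(a)+R$, with $a$ and $R$ depending boundedly and linearly on $A$. Up to residual terms that vanish at $a=0$,
\[ \sigma(\lambda)^*\Op(a)\sigma(\lambda)=T^*K_\lambda\,(a\circ\lambda)\,K_\lambda T . \]
By 5.2 this is a smooth function of the pair $(\lambda,a\circ\lambda)$. If $\lambda$ is given by $(f,\beta)$, then $a\circ\lambda=\sum e^{-j\beta}(a_j\circ f)|z|^{-j}$. By 3.1 this is continuous in $(\lambda,a)$ with values in $\Sigma^m$.

The operators $\lambda^*$ are uniformly bounded and strongly continuous on $L_m$. Hence the same holds for $\sigma(\lambda)^*$ on $H^m$. So $\sigma(\lambda)^*R\sigma(\lambda)$ is jointly continuous in the Hilbert--Schmidt norm.

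Now let $A\in\A^{m'}$. If $m'$ is large, then all $a_j$ lie in $H^{r+l}(S)$. The term of index $j$ contributes, up to residual terms,
\[ T^*(K|z|^{-j})_\lambda\,(a_j\circ f)\,K_\lambda T . \]
Here $K|z|^{-j}$ is a packet kernel, and $a_j\circ f$ is $C^l$ with values in $H^r(S)\subset\Sigma^m$. So this contribution is $C^l$ by 5.2. Finally, $\sigma(\lambda)^*$ is moderate, so it is $C^l$ in the operator norm from $H^{m'}$ to $H^m$ for large $m'$. This deals with $R\in\R^{m'}$.

d. Write $U\equiv V(g)\Op(b)$ and $U^{-1}\equiv V(g)^*\Op(b')$ modulo $\UP^{-\infty}$. The first assertion follows from (\ref{eg}), 4.3 and 5.2, since $a\mapsto a\circ g$ is bounded on $\Sigma^m$ and $U^{\pm1}$ are bounded on $H^{\pm m}$.

Since $g\kappa'=\kappa g$, we have up to residual terms
\[ \sigma(\kappa')^*U^{-1}\sigma(\kappa)U=T^*K_{\kappa'}\big((Kb')_g\big)_{\kappa'}(K_g)_{\kappa'}\,K_g\,(Kb)\,T . \]
This has the form (\ref{W}) with $p=5$. The left hand side equals 1 at $\kappa=\id$. Apply 3.1.c, 5.2 and part a. \qed

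Choose $1=m_1<m_2<\cdots$ inductively, so that $m'=m_{s+l}$ is large enough in 7.1.c for $m=m_s$ and $l$. At each step this imposes finitely many conditions. Put $t_s=t(m_s)$, so that $t_{s+l}\ge t_s+l$, and
\[ \E^s=H^{t_s+1}(S,\mathbb R)\oplus\A^{m_s}. \]

\st{Theorem 7.2.} {\it $(\UF^0)_*$ is a strong ILH Lie group modeled on $\E^s$, with the chart $\zeta(\kappa,A)=\sigma(\kappa)(1+A)$.}

\pf We identify $\kappa$ with its coordinate $u$, and let $\OO$ be a small ball in $\E^1$. If $(\kappa,A)\in\OO\cap\E$, then $\kappa\in\UD$, and $\zeta(\kappa,A)\in(\UF^0)_*$ by 5.3, 6.1, 6.2 and 7.1.a. Since $\pi\zeta(\kappa,A)=\kappa$, the map $\zeta$ is injective. This is N1).

The product is
\begin{equation}\label{prod}
\zeta(\kappa,A)\,\zeta(\lambda,B)=\sigma(\kappa\lambda)\;C(\kappa\lambda,\kappa,\lambda)(1+\lambda^\#A)(1+B).
\end{equation}
In the chart it is thus a smooth function of $\kappa\lambda$, $\kappa$, $\lambda$, $\lambda^\#A$ and $B$, at every level. By 3.1 and 7.1.c it is jointly continuous. It is smooth in $(\kappa,A)$, because $\kappa\lambda$ is smooth in $\kappa$ and $\lambda^\#$ is bounded and linear. This gives N3) and N4).

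Its derivative in the direction $(\dot\kappa,\dot A)$ is a smooth function of the same five quantities together with $\dot\kappa$, $\partial_\kappa(\kappa\lambda)\dot\kappa$ and $\lambda^\#\dot A$. Each of them is $C^l$ on $\E^{s+l}\times\OO_1^{s+l}\times\OO_1^s$, by 3.1.b and the choice of the $m_s$. This is N5).

With $\lambda=\kappa^{-1}$, (\ref{prod}) gives
\[ \zeta(\kappa,A)^{-1}=\sigma(\lambda)\,(1+\lambda^\#A)^{-1}C(\id,\kappa,\lambda)^{-1}. \]
By 3.1, 6.2 and 7.1 this is continuous at every level, which is N6). Continuity at level 1 provides a neighborhood $\OO_1$ on which all these formulas are defined and N2) holds. Finally,
\[ U^{-1}\zeta(\kappa,A)U=\sigma(\kappa')\big[\sigma(\kappa')^{-1}U^{-1}\sigma(\kappa)U\big](1+U^{-1}AU), \]
so 3.1.c and 7.1.d give N7). \qed

For the truncated groups there is no remainder, and the indices can be taken much lower.

\st{Theorem 7.3.} {\it For every $k\ge0$, $(\UF^{0,k})_*$ is a strong ILH Lie group modeled on}
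\[ H^{t+1}(S,\mathbb R)\oplus\mathcal B^t,\qquad\mathcal B^t=\bigoplus_{j=0}^kH^{t-2j-2}(S),\qquad t>n+2(k+1). \]

\pf Identify the class of $\Op(a)$ modulo $\UP^{-k-1}$ with $(a_0,\dots,a_k)$. For smooth data, residual terms drop out, and the class of (\ref{W}) is given by (\ref{sym}) with $j\le k$.

In such a term, $e\cdot\partial^\nu c_{j'}$ is a uniformly smooth function of the jets of order $2j+2$ of the $X_i$. It is defined where the Hessian $\Theta''$ is invertible, and this holds uniformly for $\kappa_i\in\N^t$ by step 2 of 5.1. These jets lie in $H^{t-2j-2}(S)$. So do the derivatives of the $a^i-1$ that occur, if $a^i\in1+\mathcal B^t$. Since $t-2j-2>n$, products and superposition operators are smooth on this space.

Hence the formulas for $W-W_0$ extend to smooth maps $(\N^t)^p\times(1+\mathcal B^t)^{p+1}\to\mathcal B^t$. This replaces 5.2.b. In particular $\mathcal B^t$ is an algebra. An element $1+a$ with $\sup|a_0|<1/2$ is invertible, since the ideal $a_0=0$ is nilpotent.

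The formulas in the proof of 7.1 now give its four statements for $\mathcal B^t$. In d one uses a representative of the inverse class in place of $U^{-1}$. In c, the map is $C^l$ from $\N^t\times\mathcal B^{t+l}$ to $\mathcal B^t$, by 3.1.a. The proof of 7.2 then applies unchanged. \qed

We collect the results, using 2.1.

\st{Theorem 7.4.} {\it Let $M^n$ be any connected Riemannian manifold, closed or open, that satisfies $(I)$ and $(B_\infty)$.

\smallskip\noindent
1. $\UD$ and $(\UP^0)_*$ are strong ILH Lie groups.

\smallskip\noindent
2. The full group $G=(\UF^0)_*$ is a strong ILH Lie group. It is the inverse limit of topological groups $G^s$ with the following properties.

a. $G^s$ is a $C^\infty$ Hilbert manifold modeled on $H^{t_s+1}(S,\mathbb R)\oplus\A^{m_s}$.

b. The inclusions $G^{s+1}\to G^s$ and the right translations of $G^s$ are $C^\infty$.

c. Multiplication $G^{s+l}\times G^s\to G^s$ and inversion $G^{s+l}\to G^s$ are $C^l$ for every $l$.

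d. $G$ is a regular Fr\'echet Lie group. The projection $\pi:G\to\UD$ has kernel $(\UP^0)_*$, open image and a smooth local section.

\smallskip\noindent
3. For every $k\ge0$, $(\UF^{0,k})_*$ is a strong ILH Lie group modeled on the chain of 7.3. So is its open subgroup over $\mathcal D^\infty_{\theta,0}$, which is the group considered in \cite{ES}.} \qed

It remains to identify the Lie algebra. Extend $h\in H^\infty(S,\mathbb R)$ to $Y$ homogeneously of degree one. Let $X_h$ be the homogeneous Hamiltonian vector field with $\theta(X_h)=h$.

\st{Proposition 7.5.} {\it The Lie algebra of $G$ consists of the operators
\[ -T^*X_hT+A,\qquad h\in H^\infty(S,\mathbb R),\quad A\in\A^\infty, \]
with the commutator bracket. Such an operator lies in $\UP^1$ and has principal symbol $-ih$. If $M$ is closed, these are all classical operators of order one with imaginary principal symbol.}

\pf By 4.3, $G$ acts smoothly on $H^\infty(M)$. The derivative of the chart in 3.2 sends $h$ to $X_h$. So the derivative of $\zeta$ at $0$ sends $(h,A)$ to the stated operator. At $y=x$ we have $-iX_h\bar\varphi=ih$. The proof of 4.1, with an amplitude that also depends on $y$, therefore gives $T^*X_hT\in\UP^1$ with principal symbol $ih$. Hence the derived representation is faithful, and the bracket is the commutator. The last statement follows from 6.1.c. \qed

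\st{Remarks.}

\noindent
1. One cannot divide by all smoothing operators. With its natural topology, the resulting group of formal FIOs is modeled on a countable product of copies of $H^\infty(S)$. This space has no continuous norm, so it is not the intersection of a chain of Hilbert spaces. In the full group, the remainder in $\R^m$ controls the tail of the symbol expansion.

\smallskip\noindent
2. One cannot admit operators of all integer orders. Let $M$ be closed, and let $v_j$ be orthonormal eigenfunctions of $\Lambda=(1+\Delta)^{1/2}$ with eigenvalues $1=\Lambda_0\le\Lambda_1\le\dots\to\infty$. The smoothing operators $R_j=\langle\,\cdot\,,v_0\rangle v_j$ satisfy $\Lambda R_j\Lambda^{-1}=\Lambda_jR_j$. So conjugation by $\Lambda$ is unbounded for every norm on $\UP^{-\infty}$. Condition N7) therefore fails for any group of operators that contains $\Lambda$ and has $\UP^{-\infty}$ in its Lie algebra.

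\smallskip\noindent
3. We have not tried to optimize the indices (\ref{ind}) or the growth of the $m_s$. \qed

\end{document}
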